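\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\def\R{\mathbb{R}}
\def\e{\varepsilon}
\def\p{\partial}
\def\z{\bar z}
\def\dd{\,\mathrm{d}}
\def\X{\mathcal{X}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\argmax}{argmax}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{A Hamilton-Jacobi approach for a model with gene transfer beyond the monomorphic range: generic uniqueness and dynamics with jumps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the small mutation limit of an integro-differential model for a population subject to selection, competition and horizontal gene transfer. The limit is a Hamilton-Jacobi equation constrained by an unknown measure. Its solution had been characterized only for weak transfer, when one dominant trait moves continuously. We treat every transfer rate and non-concave growth rates. On each bounded time interval, and for an open and dense set of initial data, we prove that the limit is unique and that the population is a single Dirac mass, which follows the canonical equation between finitely many jumps. Thus two traits never coexist during an interval of time, even when the equilibria are polymorphic. The restriction to generic data is necessary: there are smooth, uniformly concave data for which uniqueness and convergence both fail.\\
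The proof rests on a form of Liouville's theorem in infinite dimension, which follows from the antisymmetry of the transfer.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Model and question}

Bacteria receive genes from their neighbours as well as from their parents. This \textit{horizontal gene transfer} can spread a trait that selection alone would remove. We consider the following model, in the dimensionless form used by G\'arriz and Mirrahimi \cite{GM}:
\begin{equation}\label{eq:main}
\begin{cases}
\e\p_t n_\e=\e^2\p^2_{zz}n_\e+\big(R(z)-\rho_\e(t)\big)n_\e+\tau\, n_\e\displaystyle\int_\R\frac{n_\e(t,y)}{\rho_\e(t)}H(z-y)\dd y,\\[8pt]
\rho_\e(t)=\displaystyle\int_\R n_\e(t,y)\dd y,\qquad n_\e(0,z)=e^{u_{\e,0}(z)/\e}.
\end{cases}
\end{equation}
The unknown $n_\e(t,z)>0$ is the density of individuals with trait $z\in\R$. The parameter $\e$ measures the size of the mutations, $R$ is the growth rate and $\tau>0$ is the transfer rate. The odd function $H$ gives the net flux from one trait to another.

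Does $n_\e$ have a limit as $\e\to0$, and how does this limit evolve? For weak transfer the answer is given in \cite{GM}. In this article we answer both questions for all $\tau>0$ and generic initial data, and we show that the first answer is negative for some exceptional data.

\subsection{Biological motivation and the expected outcomes}

A costly plasmid that spreads by contact pushes the population towards traits with a low growth rate. In the simulations of \cite{BCFMT,CFHMMN}, a rare and fitter trait then takes over, is pushed in its turn, and the process starts again. These episodes of \textit{evolutionary rescue} are a possible mechanism for the return of antibiotic resistance. For the same range of strong transfer, the evolutionary equilibria are \textit{polymorphic}: they charge several traits \cite{GLM}.

It is therefore unclear what to expect when a rare trait catches up with the dominant one. In \cite[Section 6]{GM} it is asked whether the old trait then persists, and whether the new traits form one point, several points or an interval. The simulations reported there suggest a solution that is monomorphic by intervals. A further possibility has to be excluded before one can even speak of such a solution, namely that the changes of dominant trait accumulate in finite time.

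\subsection{State of the art}

The Hamilton-Jacobi approach to selection-mutation models goes back to \cite{DJMP,PB}. It gives convergence along subsequences, and the main difficulty is the uniqueness of the limit. When the population acts on the fitness through one scalar quantity, in a monotone way, uniqueness was proved by Mirrahimi and Roquejoffre \cite{MR} under concavity assumptions, and by Calvez and Lam \cite{CL} without them. It may fail without monotonicity \cite{Kim}. Lam, Lou and Perthame \cite{LLP} treat a fitness that depends on the resident trait and vanishes only at this trait.

These structures are absent from \eqref{eq:main} when the transfer is strong. For $R(z)=1-gz^2$ the relevant parameter is $\mu=\tau/(2g)$, and monomorphic equilibria exist only below a threshold $\mu_1$ \cite{GLM}. In \cite{GM}, uniqueness and continuous monomorphism are proved for $\mu\le\mu_1$ and concave data, under a condition on the initial trait, and as long as the population survives. To our knowledge, no uniqueness result was available for $\mu>\mu_1$. Recent work on related transfer models concerns the existence of steady states \cite{DB}. For finitely many traits, the limit is constructed in \cite{CMT} from one change of resident to the next, as long as no tie occurs. In another model with finitely many species, such ties are excluded for Baire generic data in \cite{CFMQVZ}.

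Our proof borrows three ideas. The first is that zero-sum interactions give conservative dynamics. This is known for the replicator equation \cite{AL}, and for fictitious play in finite games, where van Strien \cite{vS} obtains a well-defined flow. The second is Aizenman's argument \cite{Aiz} that almost every orbit of a volume preserving flow avoids a set of codimension two. Our state space has infinite dimension and carries no volume. The third idea replaces the volume by a quasi-invariant measure built from Brownian motion, in the spirit of Shavgulidze's measures on groups of diffeomorphisms \cite{Sha}.

\subsection{A reformulation of the problem}

Competition acts in the same way on all traits, and it is convenient to remove it. We set
\[
u_\e=\e\ln n_\e,\qquad p_\e=\frac{n_\e}{\rho_\e},\qquad I_\e(t)=\int_0^t\rho_\e,\qquad v_\e=u_\e+I_\e .
\]
A \textit{control} is a measurable family $p=(p_t)_{t\ge0}$ of probability measures on $\R$. We say that controls converge if the measures $p_t(\mathrm{d}z)\dd t$ converge narrowly on bounded time intervals. The fitness associated with $p$ is
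\[
F^p(t,z)=R(z)+\tau\int_\R H(z-y)\,p_t(\mathrm{d}y).
\]
Then $\p_tv_\e=\e\p^2_{zz}v_\e+|\p_zv_\e|^2+F^{p_\e}$, and the limit problem is
\begin{equation}\label{P}\tag{P}
\begin{cases}
\p_tv=|\p_zv|^2+F^p(t,z),\qquad v(0,\cdot)=u_0,\\
\supp p_t\subset\argmax v(t,\cdot)\quad\text{for a.e. }t.
\end{cases}
\end{equation}
As in \cite{GM}, the first line is understood through the Dynamic Programming Principle
\begin{equation}\label{eq:DPP}
v(t,z)=\sup_{\gamma\in W^{1,2}(0,t),\ \gamma(t)=z}\Big\{u_0(\gamma(0))+\int_0^t\Big(F^p(t',\gamma(t'))-\frac{|\dot\gamma(t')|^2}{4}\Big)\dd t'\Big\}.
\end{equation}
No regularity in time is required of $p$. We also write
\[
M(t)=\max_{z}v(t,z),\qquad I(t)=\max_{0\le t'\le t}M(t'),\qquad G(z,y)=R(z)-R(y)+\tau H(z-y).
\]
The function $G$ is the invasion fitness of the trait $z$ in a population of trait $y$. It is antisymmetric: $G(z,y)=-G(y,z)$.

\subsection{Assumptions}

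Throughout the article $R,H\in C^\infty(\R)$ and, for some $K_1,K_2>0$,
\begin{equation}\label{HR}\tag{HR}
R(z)\le K_1-K_2z^2,\qquad R^{(j)}\text{ is bounded for all }j\ge2,
\end{equation}
\begin{equation}\label{HT}\tag{HT}
H\text{ is odd},\qquad H^{(j)}\text{ is bounded for all }j\ge0 .
\end{equation}
For the main theorem we exclude neutral regions:
\begin{equation}\label{HG}\tag{HG}
\{(z,y)\in\R^2: G(z,y)=0\}\text{ has Lebesgue measure zero}.
\end{equation}
This holds for all $\tau$ if $R$ is strictly concave, because $y\mapsto G(y+d,y)$ is then strictly monotone for $d\neq0$. It also holds for all $\tau$ if $R$ and $H$ are analytic. Some additional results concern the model studied in detail in \cite{GLM,GM}:
\begin{equation}\label{HQ}\tag{HQ}
\begin{aligned}
&R(z)=1-gz^2,\qquad H'(0)=1,\qquad H''<0\text{ on }(0,\infty),\\
&H'''\le0\text{ on }[0,z_H]\ \text{ and }\ H'''>0\text{ on }(z_H,\infty),\ \text{ for some }z_H>0 .
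\end{aligned}
\end{equation}
An example is $H=\tanh$. Under \eqref{HQ} we put
\[
\mu=\frac{\tau}{2g},\qquad \mu_1=\min_{d>0}\frac{d^2}{2(d-H(d))}.
\]
This is the threshold of \cite{GLM,GM}: one has $G(\cdot,\mu)\le0$ if and only if $\mu\le\mu_1$.

For $2\le k\le\infty$, let $\X_k$ be the set of $u_0\in C^k(\R)$ such that $u_0(z)\le A_2-B_2z^2$ for some $A_2,B_2>0$. It is a complete metric space for the distance
\[
\sum_{j=0}^k2^{-j}\min\big(1,\|u_0^{(j)}-\tilde u_0^{(j)}\|_{L^\infty(\R)}\big).
\]
The concavity condition imposed in \cite{GM}, that is,
\begin{equation}\label{HC}\tag{HC}
-C_2\le u_0''\le-C_1<0\ \text{ for some }C_1,C_2,\qquad u_0'''\in L^\infty(\R),
\end{equation}
defines an open subset of $\X_k$ for $k\geq3$. We do not assume it. When we go back to \eqref{eq:main}, we suppose that $u_{\e,0}$ is continuous and that
\begin{equation}\label{H0}\tag{H0}
u_{\e,0}(z)\le A_2-B_2z^2,\qquad u_{\e,0}\to u_0\in\X_2\text{ locally uniformly},\qquad \max u_0=0 .
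\end{equation}

\subsection{Main results}

We begin with a variant of \cite[Theorem 1.1]{GM}. It identifies the transfer term even at times when the population size tends to zero.

\begin{prp}\label{prp:limit}
Assume \eqref{HR}, \eqref{HT} and \eqref{H0}. Every sequence $\e\to0$ has a subsequence along which $(v_\e,p_\e)$ converges to a solution $(v,p)$ of \eqref{P}, and $u_\e$ converges to $u=v-I$. The convergence of $v_\e$ and $u_\e$ is locally uniform.
\end{prp}

We will see that $v(t,\cdot)$ is always $C^2$ near its maximum points. A solution of \eqref{P} is called \textit{regular on $[0,T]$} if, for all $t\in[0,T]$:
\begin{itemize}
\item[(R1)] $\p^2_{zz}v(t,z)<0$ at every maximum point $z$ of $v(t,\cdot)$;
\item[(R2)] $v(t,\cdot)$ has at most two maximum points;
\item[(R3)] if it has two, $z_1$ and $z_2$, then $G(z_1,z_2)\ne0$.
\end{itemize}
A datum $u_0$ is \textit{$T$-regular} if it admits such a solution, and \textit{regular} if it is $T$-regular for all $T$. Our main result is the following.

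\begin{thm}\label{thm:main}
Assume \eqref{HR}, \eqref{HT} and \eqref{HG}. Let $\tau>0$ and $2\le k\le\infty$.

(i) For every $T>0$, the $T$-regular data form an open and dense subset of $\X_k$. Hence the regular data form a dense $G_\delta$ subset.

(ii) If $u_0$ is regular, then \eqref{P} has a unique solution. There is a locally finite set $\mathcal T\subset[0,\infty)$ such that, for $t\notin\mathcal T$, the function $v(t,\cdot)$ has a single maximum point $\z(t)$, so that $p_t=\delta_{\z(t)}$ for a.e.\ $t$. Outside $\mathcal T$, the function $\z$ is $C^1$ and
\begin{equation}\label{eq:canonical}
\z'(t)=\frac{R'(\z(t))+\tau H'(0)}{-\p^2_{zz}v(t,\z(t))},\qquad M'(t)=R(\z(t)).
\end{equation}
At each positive $t\in\mathcal T$, the maximum points are the two distinct limits $\z(t^-)$ and $\z(t^+)$, and $G(\z(t^+),\z(t^-))>0$.

(iii) If moreover \eqref{H0} holds, then the whole family converges as $\e\to0$. We have $u_\e\to v-I$ locally uniformly, $p_\e(t,\cdot)\rightharpoonup\delta_{\z(t)}$ for all $t\notin\mathcal T$ and, for all but countably many $t$,
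\[
n_\e(t,\cdot)\rightharpoonup\rho(t)\,\delta_{\z(t)},\qquad
\rho(t)=\begin{cases}R(\z(t))&\text{if }M(t)=I(t),\\ 0&\text{if }M(t)<I(t).\end{cases}
\]
For $T$-regular data, (ii) and (iii) hold on $[0,T)$.
\end{thm}

For generic data this settles the two questions recalled above. Exactly one new trait appears at a time, and the old one is lost at once. Moreover, the jumps do not accumulate.

\begin{rem}
The description continues through extinction and rescue. The population is exponentially small when $\int_0^tR(\z)$ is below its past maximum, and it recovers when this integral exceeds that maximum again.
\end{rem}

In the range of polymorphic equilibria, the jumps never stop.

\begin{cor}\label{cor:jumps}
Assume \eqref{HT}, \eqref{HQ} and $\mu>\mu_1$. For every regular datum, $\mathcal T$ is infinite.
\end{cor}

Theorem \ref{thm:main} cannot be extended to all data, even in the class considered in \cite{GM}.

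\begin{thm}\label{thm:nonunique}
Assume \eqref{HT} and \eqref{HQ}.

(i) For every $\tau>0$ there is $u_0\in\X_\infty$ for which \eqref{P} has two different solutions. Moreover, there are data $u_{\e,0}\to u_0$ in $\X_\infty$, satisfying \eqref{H0}, for which neither $u_\e$ nor $p_\e$ converges.

(ii) If $\mu$ is large enough, $u_0$ and $u_{\e,0}$ can be chosen to satisfy \eqref{HC}.
\end{thm}

Finally, \cite[Section 5]{GM} asks whether the solution remains continuous monomorphic when $\mu\le\mu_1$ and the initial fitness has two positivity intervals. The answer is negative.

\begin{prp}\label{prp:typetwo}
Assume \eqref{HT} and \eqref{HQ}, and fix $g>0$ and $z_0>\mu_1$. For all $\mu<\mu_1$ close enough to $\mu_1$, there is a datum satisfying \eqref{HC}, with its maximum at $z_0$, such that every solution of \eqref{P} has several maximum points at some time. If $z_0$ is close to $\mu_1$, the set $\{G(\cdot,z_0)>0\}$ is disconnected.
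\end{prp}

The core of the article is the density statement in Theorem \ref{thm:main}. Each of (R1)--(R3) fails on a set of codimension two, so that a typical orbit should never meet it. However, the dynamics is discontinuous, and perturbing away one bad event at a time gives no control on an accumulation of jumps. Instead, we start from a random datum and show that its law cannot concentrate as time goes on. This is where the oddness of $H$ is essential. With competitive interactions, by contrast, an open set of states may well be attracted to a lasting coexistence.

\subsection{To what extent can the assumptions be relaxed?}

In Sections \ref{sec:HJ}--\ref{sec:main}, the term $\tau H(z-y)$ is used only as an antisymmetric function of $(z,y)$ with bounded derivatives of all orders. Translation invariance and monotonicity play no role. For finite $k$, only finitely many derivatives of $R$ and $H$ are needed. Assumption \eqref{HG} is used once, to obtain (R3). The dimension one is used in Lemma \ref{lem:measure}, where the state is built as a diffusion along a curve.

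\subsection{Organization of the article}

Section \ref{sec:HJ} shows that regular solutions are unique and stable. Proposition \ref{prp:limit} is proved in Section \ref{sec:limit}, and Theorem \ref{thm:main} in Section \ref{sec:main}. Section \ref{sec:quadratic} contains the results under \eqref{HQ}, and Section \ref{sec:open} lists some open questions.

\section{Uniqueness and regularity for the Hamilton-Jacobi equation with constraint under a transversality condition}\label{sec:HJ}

In this section $T>0$ is fixed and $u_0\in\X_2$.

\subsection{The characteristics}

Given a control $p$, write $F=F^p$ and let $\Psi^p_t$ be the flow of
\begin{equation}\label{eq:char}
\dot z=-2\xi,\qquad \dot\xi=\p_zF(t,z).
\end{equation}
It is an area preserving diffeomorphism of $\R^2$. The derivatives of the vector field are bounded independently of $p$. Hence $\Psi^p_t$ and each of its derivatives in $(z,\xi)$ are bounded and Lipschitz in $t$ on compact sets, uniformly in $p$ and $t\le T$. By the Arzel\`a-Ascoli theorem and the integral form of \eqref{eq:char}, the map $p\mapsto\Psi^p$ is continuous with values in $C([0,T];C^m_{\rm loc})$, for every $m$. For a \textit{label} $x\in\R$ we define
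\[
(Z,\Xi)(t,x)=\Psi^p_t(x,u_0'(x)),\qquad U(t,x)=u_0(x)+\int_0^t\big(F(t',Z(t',x))-\Xi(t',x)^2\big)\dd t'.
\]
The function $U_x-\Xi Z_x$ vanishes at $t=0$, and its time derivative is zero. Thus
\begin{equation}\label{eq:contact}
U_x=\Xi\,Z_x .
\end{equation}

\begin{lem}\label{lem:char}
Let $p$ be any control, let $v$ be given by \eqref{eq:DPP} and let $t\le T$.

(i) We have $v(t,z)=\max\{U(t,x):Z(t,x)=z\}$. The maximum points of $U(t,\cdot)$ lie in an interval $(-L,L)$ that is independent of $p$ and $t$. The same $L$ serves for all data within uniform distance $1$ of $u_0$.

(ii) The map $Z(t,\cdot)$ is a bijection from $\argmax U(t,\cdot)$ onto $\argmax v(t,\cdot)$. At each $x\in\argmax U(t,\cdot)$ we have $\Xi=0$ and $Z_x\ne0$. Moreover, $v(t,\cdot)$ is $C^2$ near $Z(t,x)$, and $\p^2_{zz}v(t,Z)=\Xi_x/Z_x$.
\end{lem}

\begin{proof}
(i) Choose $K$ such that $F\le K$ and $F(t,0)\ge-K$ for all controls. By the direct method, the supremum in \eqref{eq:DPP} is attained. An optimal trajectory solves $\ddot\gamma=-2\p_zF(t',\gamma)$ with $\dot\gamma(0)=-2u_0'(\gamma(0))$. It is therefore of the form $Z(\cdot,x)$, and its value is $U(t,x)$. This gives the formula. The bound on the labels follows from $U(t,x)\le u_0(x)+KT$ and $v(t,0)\ge u_0(0)-KT$.

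(ii) We may assume $t>0$. If $x$ maximizes $U(t,\cdot)$, then $Z(\cdot,x)$ is optimal among trajectories with both ends free. Hence $\Xi(t,x)=0$. Since $\Psi^p_t$ is injective, two such labels have different images by $Z(t,\cdot)$. The second variation
\[
\mathcal Q(j,\varphi)=u_0''(x)j(0)\varphi(0)+\int_0^t\Big(\p^2_{zz}F(t',Z)\,j\varphi-\frac12\frac{\mathrm dj}{\mathrm dt'}\frac{\mathrm d\varphi}{\mathrm dt'}\Big)\dd t'
\]
is negative semidefinite on $W^{1,2}(0,t)$. For $j=Z_x(\cdot,x)$, an integration by parts gives $\mathcal Q(j,\varphi)=\Xi_x(t,x)\varphi(t)$. Suppose that $Z_x(t,x)=0$. Then $\mathcal Q(j,j)=0$, so $\mathcal Q(j,\cdot)=0$ and $\Xi_x(t,x)=0$. This is impossible because $D\Psi_t^p$ is invertible.

Thus $Z(t,\cdot)$ is invertible near $x$. As $z\to Z(t,x)$ we have $v(t,z)\to M(t)$. The optimal labels for $z$ stay bounded, and their only possible limit is $x$. Hence $v(t,Z)=U$ near $x$. By \eqref{eq:contact}, $\p_zv(t,Z)=\Xi$ there, which is a $C^1$ function.
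\end{proof}

\begin{lem}\label{lem:compact}
Let $u_0^n\to u_0$ in $\X_2$, and let $(v^n,p^n)$ be corresponding solutions of \eqref{P}. Along a subsequence, $p^n$ converges to the control of a solution with datum $u_0$, and $(Z^n,\Xi^n,U^n)\to(Z,\Xi,U)$ in $C([0,T];C^1_{\rm loc})$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:char}, the measures $p^n_t$ are carried by a fixed compact set. A subsequence therefore converges to a control $p$, and the characteristics converge. If $t_n\to t$, every limit of maximum points of $U^n(t_n,\cdot)$ is a maximum point of $U(t,\cdot)$. So the constraint passes to the limit.
\end{proof}

\subsection{Regular solutions}

Suppose that $\Xi=0$ and $\Xi_xZ_x<0$ at $(t_0,x_0)$. For $t$ close to $t_0$, the function $\Xi(t,\cdot)$ has a single zero $x(t)$ near $x_0$, which is Lipschitz in $t$. By \eqref{eq:contact}, it is the only maximum point of $U(t,\cdot)$ in a fixed neighbourhood of $x_0$. We call this curve a \textit{peak}. Its position is $z(t)=Z(t,x(t))$, and we set $\sigma(t)=-(Z_x/\Xi_x)(t,x(t))>0$. Differentiating $\Xi(t,x(t))=0$ we find, for a.e.\ $t$,
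\begin{equation}\label{eq:peak}
\dot z(t)=\sigma(t)\,\p_zF(t,z(t)),\qquad \frac{\mathrm d}{\mathrm dt}U(t,x(t))=F(t,z(t)).
\end{equation}

Now consider two peaks, and the difference of their heights $h(t)=U(t,x_1(t))-U(t,x_2(t))$. If $p_t=\alpha\delta_{z_1}+(1-\alpha)\delta_{z_2}$, the oddness of $H$ gives $F(t,z_1)-F(t,z_2)=G(z_1,z_2)$, whatever the value of $\alpha$. Therefore, as long as $p_t$ is carried by the two peaks,
\begin{equation}\label{eq:height}
\dot h(t)=G(z_1(t),z_2(t)).
\end{equation}

\begin{prp}\label{prp:regular}
A solution that is regular on $[0,T]$ is the only solution on $[0,T]$ with its datum, and it has the structure described in Theorem \ref{thm:main}(ii). The set of $T$-regular data is open in $\X_2$.
\end{prp}

\begin{proof}
\textbf{Step 1. Local structure.} Consider any solution that satisfies (R1)--(R3) at a time $t_0$. By Lemma \ref{lem:char}, each maximum point of $U(t_0,\cdot)$ extends to a peak. By compactness, for $t$ close to $t_0$ all the maximum points of $U(t,\cdot)$ are among these one or two peaks. If there are two, number them so that $G(z_1(t_0),z_2(t_0))>0$. By \eqref{eq:height}, $h$ has the sign of $t-t_0$. The only maximum point is thus $z_2(t)$ just before $t_0$, and $z_1(t)$ just after.

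For a regular solution this applies at every $t_0\in[0,T]$. Hence only finitely many times have two maximum points. Between these times $p_t=\delta_{\z(t)}$, and \eqref{eq:peak} is \eqref{eq:canonical}. The right-hand sides are continuous, so $\z$ is $C^1$.

\textbf{Step 2. Uniqueness.} Let $p$ be regular and let $\tilde p$ be another solution. Let $t_0$ be the largest time such that $p=\tilde p$ a.e.\ on $[0,t_0]$, and suppose that $t_0<T$. The characteristics coincide at $t_0$, so Step 1 applies to both solutions. Just after $t_0$ we thus have $p_t=\delta_{z(t)}$ and $\tilde p_t=\delta_{\tilde z(t)}$, for two peaks issued from the same label. Let
\[
e(t)=\sup_{|x|\le L}|(Z,\Xi)(t,x)-(\tilde Z,\tilde\Xi)(t,x)|.
\]
Since $|\Xi_x|$ is bounded below near this label, $|z-\tilde z|\le Ce$. From \eqref{eq:char} we deduce $e(t)\le C\int_{t_0}^te$. Hence $e=0$ just after $t_0$, which contradicts the choice of $t_0$.

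\textbf{Step 3. Openness.} Let $u_0$ be $T$-regular and $u_0^n\to u_0$. Solutions with data $u_0^n$ exist by Proposition \ref{prp:limit}, whose proof is independent of this one. By Lemma \ref{lem:compact} and Step 2, they converge to the regular solution. Let $t_n\to t$. For large $n$, each maximum point of $U^n(t_n,\cdot)$ is close to one of $U(t,\cdot)$. Near each of the latter, $\Xi^n(t_n,\cdot)$ has a single zero, and this zero is simple. Since $G$ is continuous, (R1)--(R3) hold at $t_n$. So $u_0^n$ is $T$-regular for large $n$.
\end{proof}

\section{Proof of Proposition \ref{prp:limit}}\label{sec:limit}

We use Schilder's theorem and Varadhan's lemma in the following form \cite{Var,DZ}. Let $W$ be a Brownian motion. Let $\mathcal A_\e$ be measurable functionals on $C([0,T])$, uniformly bounded above, such that $\mathcal A_\e(\omega_\e)\to\mathcal A(\omega)\in\R$ whenever $\omega_\e\to\omega$ uniformly. Then
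\begin{equation}\label{eq:LDP}
\e\ln\mathbb E\,e^{\mathcal A_\e(\sqrt{2\e}\,W)/\e}\longrightarrow\sup_{\omega(0)=0}\Big\{\mathcal A(\omega)-\frac14\int_0^T|\dot\omega|^2\Big\}.
\end{equation}
The function $e^{v_\e/\e}$ solves a linear equation with potential $F^{p_\e}$. The Feynman-Kac formula gives
\begin{equation}\label{eq:FK}
v_\e(t,z)=\e\ln\mathbb E\exp\frac1\e\Big(u_{\e,0}(z+\sqrt{2\e}\,W_t)+\int_0^tF^{p_\e}(t-t',z+\sqrt{2\e}\,W_{t'})\dd t'\Big).
\end{equation}

\textbf{Step 1. Compactness.} Comparison with a quadratic supersolution gives
\begin{equation}\label{eq:tail}
v_\e(t,z)\le A_2+Ct-bz^2,\qquad b=\min\big(B_2,\sqrt{K_2}/2\big).
\end{equation}
Replacing $F^{p_\e}$ by $R-\tau\|H\|_\infty$ in \eqref{eq:FK} and applying \eqref{eq:LDP}, we see that $v_\e$ is locally bounded below as $\e\to0$. Put $\mathcal M_\e(t)=\int_\R e^{v_\e(t,z)/\e}\dd z$, so that
\begin{equation}\label{eq:Gibbs}
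p_\e=e^{v_\e/\e}/\mathcal M_\e .
\end{equation}
By these two bounds, $p_\e$ is tight on bounded time intervals. We extract a subsequence converging to a control $p$.

\textbf{Step 2. The equation and the constraint.} Let $(t_\e,z_\e)\to(t,z)$. The functionals in \eqref{eq:FK} converge as required for \eqref{eq:LDP}, because $H$ is bounded and Lipschitz. Hence $v_\e$ converges locally uniformly to the function $v$ in \eqref{eq:DPP}. By \eqref{eq:tail} and Laplace's method, $\e\ln\mathcal M_\e\to M$ locally uniformly. Then \eqref{eq:Gibbs} shows that $p_\e$ is exponentially small away from the set $\{v=M\}$. Thus $(v,p)$ solves \eqref{P}.

\textbf{Step 3. The competition term.} We have $I_\e'=\rho_\e=\mathcal M_\e e^{-I_\e/\e}$, so
\begin{equation}\label{eq:I}
e^{I_\e(t)/\e}=1+\frac1\e\int_0^t\mathcal M_\e(t')\dd t'.
\end{equation}
Since $M(0)=0$, it follows that $I_\e\to I$. The convergence is locally uniform, because $I_\e$ is monotone and $I$ is continuous. Therefore $u_\e\to v-I$. \qed

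\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

We regard the state of the system as the plane curve $x\mapsto(Z,\Xi)(t,x)$. Let $J$ be a compact interval, let $m\ge3$, and put $\mathcal C=C^m(J;\R^2)$. For a curve $\Gamma=(Z,\Xi)\in\mathcal C$, we denote by $U[\Gamma]$ a primitive of $\Xi Z'$. By \eqref{eq:contact} this is the height along the curve; the additive constant will not matter. A diffeomorphism $\Psi$ of the plane acts on curves by $\Psi\Gamma=\Psi\circ\Gamma$.

\subsection{A substitute for the Lebesgue measure}

A Gaussian measure on curves is usually sent to a singular one by a diffeomorphism, since the covariance of the noise changes. To avoid this, we let the noise act in a random frame, which is transported together with the curve.

\begin{lem}\label{lem:measure}
Let $\mathcal G$ be a family of smooth area preserving diffeomorphisms of $\R^2$, bounded in $C^{m+2}$ on each compact set. Let $\mathcal O\subset\mathcal C$ be open, bounded and non-empty. There are a probability measure $\nu_0$ carried by $\mathcal O$, and a finite measure $\nu_1$ carried by a bounded set $\mathcal K\subset\mathcal C$, such that
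\[
\Psi_\#\nu_0\le\nu_1\qquad\text{for all }\Psi\in\mathcal G .
\]
\end{lem}

\begin{proof}
We may take $J=[0,1]$.

\textbf{Step 1. A random curve.} Let $W$ and $B$ be standard Brownian motions in $\R^2$ and in the space of $2\times2$ matrices. We define $\omega=(\Gamma,\Gamma',\dots,\Gamma^{(m)},Q)$ by the linear It\^o system
\begin{equation}\label{eq:SDE}
\mathrm d\Gamma^{(j)}=\Gamma^{(j+1)}\dd s\quad(j<m),\qquad \mathrm d\Gamma^{(m)}=Q\dd W,\qquad \mathrm dQ=Q\dd B .
\end{equation}
The initial value $\omega(0)$ has the standard Gaussian density $\varphi$, and $\omega(0)$, $W$, $B$ are independent. The matrix $Q(s)$ is invertible, since $\det Q(s)=\det Q(0)\exp(\operatorname{tr}B(s)-s)$. Let $\nu$ be the law of $\Gamma$. Conditionally on $Q$, the process $\int Q\dd W$ is Gaussian. Its Cameron-Martin space consists of all $W^{1,2}$ paths starting at $0$, so its support consists of all continuous paths starting at $0$. Since $\varphi>0$, we conclude that $\nu(\mathcal O)>0$.

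\textbf{Step 2. The action of a diffeomorphism.} For $\Psi\in\mathcal G$ put $\tilde\Gamma=\Psi\Gamma$ and $\tilde Q=D\Psi(\Gamma)Q$. Then $\tilde\Gamma^{(m)}$ is the sum of $D\Psi(\Gamma)\Gamma^{(m)}$ and a smooth function of $\Gamma,\dots,\Gamma^{(m-1)}$. These last processes are $C^1$ in $s$, so there is no It\^o correction, and
\[
\mathrm d\tilde\Gamma^{(m)}=\tilde Q\,(\mathrm dW+\beta_1\dd s),\qquad \mathrm d\tilde Q=\tilde Q\,(\mathrm dB+\beta_2\dd s).
\]
Each entry of $\beta=(\beta_1,\beta_2)$ is a finite sum
\begin{equation}\label{eq:drift}
\sum_l c^\Psi_l(\Gamma(s))\,q_l(\omega(s)).
\end{equation}
Here the $q_l$ are monomials in the entries of $\Gamma',\dots,\Gamma^{(m)},Q,Q^{-1}$, and they do not depend on $\Psi$. As $\det D\Psi=1$, the $c_l^\Psi$ are fixed polynomials in the derivatives of $\Psi$ of order at most $m+1$.

The initial value is $\tilde\omega(0)=\hat\Psi(\omega(0))$, where $\hat\Psi$ is a diffeomorphism. Its differential is block triangular, with diagonal blocks $D\Psi$, so it preserves the Lebesgue measure. Set
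\[
\Lambda^\Psi=\frac{\varphi(\hat\Psi(\omega(0)))}{\varphi(\omega(0))}\exp\Big(-\int_0^1\beta\cdot\mathrm d(W,B)-\frac12\int_0^1|\beta|^2\dd s\Big).
\]
We stop $\beta$ when $\int|\beta|^2$ reaches $n$, and we use the corresponding density as a change of probability. By Girsanov's theorem, $\tilde\omega$ then agrees, up to the stopping time, with a solution of \eqref{eq:SDE} with initial density $\varphi$. Letting $n\to\infty$ we obtain, for every Borel set $\mathcal B\subset\mathcal C$,
\begin{equation}\label{eq:Girsanov}
\mathbb E\big[\Lambda^\Psi\mathbf 1_{\{\Psi\Gamma\in\mathcal B\}}\big]\le\nu(\mathcal B).
\end{equation}

\textbf{Step 3. A lower bound independent of $\Psi$.} Consider the finitely many processes $Y(s)=\int_0^sq_l(\omega)\dd V$, where $V$ is an entry of $(W,B)$. They do not depend on $\Psi$. By \eqref{eq:drift}, the stochastic integral in $\Lambda^\Psi$ is a sum of terms
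\[
\int_0^1c_l^\Psi(\Gamma)\dd Y=c_l^\Psi(\Gamma(1))Y(1)-\int_0^1Y\,\nabla c_l^\Psi(\Gamma)\cdot\Gamma'\dd s .
\]
Let $E_n$ be the event that $\Gamma\in\mathcal O$ and that $\omega$, $Q^{-1}$ and all the $Y$ are bounded by $n$ on $[0,1]$. We fix $n$ such that $\mathbb P(E_n)>0$. On $E_n$ we have $\Lambda^\Psi\ge c$ almost surely, with $c>0$ independent of $\Psi$. Let $\nu_0$ be the law of $\Gamma$ conditioned on $E_n$. By \eqref{eq:Girsanov}, $\Psi_\#\nu_0\le\nu/(c\,\mathbb P(E_n))$. All the sets $\Psi\mathcal O$ lie in one closed ball $\mathcal K$, and we take for $\nu_1$ the restriction of this multiple of $\nu$ to $\mathcal K$.
\end{proof}

\subsection{A random scheme that almost preserves the measure}

The true dynamics does not apply a fixed diffeomorphism, since the control depends on the curve. We now approximate it by a Markov chain, for which this dependence can be handled by a summation.

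Fix $T>0$. For an integer $N\ge T$, let $\theta=\sqrt{T/N}$. The time step is $\theta^2$. We write $[z]=\theta\lfloor z/\theta\rfloor$. For $\Gamma=(Z,\Xi)\in\mathcal C$ and $y\in\theta\mathbb Z$, we define
\[
\pi_\Gamma(\mathrm ds)=\frac{e^{U[\Gamma](s)/\theta}\dd s}{\int_Je^{U[\Gamma]/\theta}},\qquad \pi(y\,|\,\Gamma)=\pi_\Gamma\{s:[Z(s)]=y\}.
\]
Let $S$ be the flow of $\dot z=-2\xi$, $\dot\xi=R'(z)$ at time $\theta^2$, and let
\[
K_y(z,\xi)=\big(z,\ \xi+\theta^2\tau H'(z-y)\big).
\]
The chain is defined as follows. Given $\Gamma_j=(Z_j,\Xi_j)$, draw $s_j$ with law $\pi_{\Gamma_j}$ and set
\[
y_j=[Z_j(s_j)],\qquad \Gamma_{j+1}=SK_{y_j}\Gamma_j .
\]
The next lemma is a discrete form of Liouville's theorem. It says that the transition probabilities almost add up to one when the \textit{final} state is fixed.

\begin{lem}\label{lem:Liouville}
There is a constant $C$, depending only on $\tau$ and $H$, such that
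\[
\sum_{y\in\theta\mathbb Z}\pi\big(y\,|\,K_y^{-1}\Gamma\big)\le1+C\theta^2\qquad\text{for all }\Gamma\in\mathcal C .
\]
\end{lem}

\begin{proof}
The map $K_y^{-1}$ leaves $Z$ unchanged and subtracts $\theta^2\tau H(Z-y)$ from the height. The sum is therefore equal to
\[
\int_J\frac{e^{-\theta\tau H(Z(s)-[Z(s)])}}{\int_Je^{-\theta\tau H(Z(s')-[Z(s)])}\,\pi_\Gamma(\mathrm ds')}\,\pi_\Gamma(\mathrm ds).
\]
We expand the exponentials, using $|z-[z]|\le\theta$ and $H(0)=0$. This gives
\[
1+\theta\tau\iint H(Z(s')-Z(s))\,\pi_\Gamma(\mathrm ds')\,\pi_\Gamma(\mathrm ds)+O(\theta^2),
\]
and the double integral vanishes because $H$ is odd.
\end{proof}

To estimate probabilities, we compare with a family of deformations depending on seven parameters. For $a=(a_1,\dots,a_7)\in[-1,1]^7$, put $\psi_a(z)=a_1z+\dots+a_5z^5$ and
\[
P_a(z,\xi)=\big(e^{a_6}z+a_7,\ e^{-a_6}(\xi+\psi_a'(z))\big).
\]
This map preserves the area, and $U[P_a\Gamma]=U[\Gamma]+\psi_a(Z)$. For $\mathbf y=(y_0,\dots,y_{j-1})$, let
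\[
\Psi_{\mathbf y}=SK_{y_{j-1}}\cdots SK_{y_0}.
\]
Each factor $SK_y$ differs from the identity by a map of size $O(\theta^2(1+|z|+|\xi|))$, whose derivatives of each positive order are $O(\theta^2)$. By the chain rule and the discrete Gronwall lemma, the family
\[
\mathcal G=\{P_a^{-1}\Psi_{\mathbf y}:\ a\in[-1,1]^7,\ N\ge T,\ 0\le j\le N,\ \mathbf y\in(\theta\mathbb Z)^j\}
\]
satisfies the hypothesis of Lemma \ref{lem:measure}. Given $\mathcal O$, we take $\nu_0$, $\nu_1$ and $\mathcal K$ from that lemma, and we start the chain with the law $\nu_0$.

\begin{lem}\label{lem:noconc}
There is $C$ such that, for all $N$, all $j\le N$ and all Borel sets $\mathcal B\subset\mathcal C$,
\begin{equation}\label{eq:noconc}
\mathbb P(\Gamma_j\in\mathcal B)\le C\sup_{\Gamma\in\mathcal K}\big|\{a\in[-1,1]^7:P_a\Gamma\in\mathcal B\}\big| .
\end{equation}
\end{lem}

\begin{proof}
Let $\Pi(\mathbf y|\Gamma_0)=\prod_{i<j}\pi(y_i|\Gamma_i)$ be the probability of the sequence $\mathbf y$, given $\Gamma_0$. Fix $a$. For each $\mathbf y$ we apply Lemma \ref{lem:measure} to $P_a^{-1}\Psi_{\mathbf y}$ and obtain
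\begin{align*}
\mathbb P(\Gamma_j\in\mathcal B)&=\sum_{\mathbf y}\int\mathbf 1_{\mathcal B}(\Psi_{\mathbf y}\Gamma)\,\Pi(\mathbf y|\Gamma)\,\nu_0(\mathrm d\Gamma)\\
&\le\int\mathbf 1_{\mathcal B}(P_a\Gamma)\sum_{\mathbf y}\Pi\big(\mathbf y\,|\,\Psi_{\mathbf y}^{-1}P_a\Gamma\big)\,\nu_1(\mathrm d\Gamma).
\end{align*}
In the last sum the final curve $\Gamma_j=P_a\Gamma$ is fixed, and $\Gamma_i=K_{y_i}^{-1}S^{-1}\Gamma_{i+1}$ depends only on $y_i,\dots,y_{j-1}$. We sum over $y_0$, then over $y_1$, and so on, using Lemma \ref{lem:Liouville} each time. The sum is at most $(1+C\theta^2)^N\le e^{CT}$. It remains to average over $a$ and to use Fubini's theorem.
\end{proof}

\subsection{Density of the regular data}

Let $k<\infty$, $\bar u\in\X_k$ and $T>0$. We look for a $T$-regular datum in a given neighbourhood of $\bar u$.

\textbf{Step 1. Choice of the random data.} Let $L$ be given by Lemma \ref{lem:char} for $\bar u$. We take $J=[-L-1,L+1]$ and $m=\max(k,3)$. Choose a smooth curve close to $s\mapsto(s,\bar u'(s))$ in $C^{k-1}(J)$, and let $\mathcal O$ be a small ball of $\mathcal C$ around it. For $\Gamma=(X,Y)\in\mathcal O$, the map $X$ is an increasing diffeomorphism onto an interval containing $[-L,L]$, and $Y\circ X^{-1}$ is close to $\bar u'$ in $C^{k-1}$. By integration and extension, we find $u_\Gamma\in\X_k$ in the given neighbourhood such that
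\[
\Gamma=(X,u_\Gamma'(X)),\qquad \|u_\Gamma-\bar u\|_\infty\le1,\qquad u_\Gamma-\bar u\text{ has compact support}.
\]
For the datum $u_\Gamma$ and any control $p$, the function $U(t,X(\cdot))$ equals $U[\Psi_t^p\Gamma]$ up to a constant. By Lemma \ref{lem:char}, all the maximum points of $U(t,\cdot)$ correspond to interior points of $J$.

\textbf{Step 2. A random solution.} We run the chain, and we form the random measure
\[
\mathbf q^N=\theta^2\sum_{j<N}\delta_{(j\theta^2,\,s_j,\,y_j)}
\]
on a fixed compact subset of $[0,T]\times J\times\R$. The pairs $(\Gamma_0,\mathbf q^N)$ are tight. By the theorems of Prokhorov and Skorokhod, we may assume that a subsequence converges almost surely to a pair $(\Gamma,\mathbf q)$, where $\Gamma$ has law $\nu_0$. The marginal of $\mathbf q$ in $(t,y)$ has the form $p_t(\mathrm dy)\dd t$, for a random control $p$.

Write $\Psi^N_t=\Psi_{(y_0,\dots,y_{j-1})}$ with $j=\lfloor t/\theta^2\rfloor$, and $V(z,\xi,y)=(-2\xi,R'(z)+\tau H'(z-y))$. On compact sets,
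\[
\Psi^N_t=\mathrm{id}+\int_{\{t'<t\}}V(\Psi^N_{t'},y)\,\mathbf q^N(\mathrm dt',\mathrm ds,\mathrm dy)+O(\theta^2).
\]
The maps $\Psi^N_t$ are locally bounded with all their derivatives, and they are Lipschitz in $t$ up to an error $O(\theta^2)$. Any limit solves the integral form of \eqref{eq:char}. Hence, almost surely and uniformly in $t$, the curve at step $\lfloor t/\theta^2\rfloor$ converges in $\mathcal C$ to
\[
\Gamma(t)=(Z_t,\Xi_t):=\Psi_t^p\Gamma .
\]

The heights $U[\Gamma_j]$ are uniformly Lipschitz. For small $\lambda>0$, this gives
\[
\pi_{\Gamma_j}\big\{s:\ \max U[\Gamma_j]-U[\Gamma_j](s)>2\lambda\big\}\le C\lambda^{-1}e^{-\lambda/\theta}.
\]
Also $|y_j-Z_j(s_j)|\le\theta$. By Fatou's lemma we deduce that, almost surely,
\[
\int\Big(|y-Z_t(s)|+\max U[\Gamma(t)]-U[\Gamma(t)](s)\Big)\,\mathbf q(\mathrm dt,\mathrm ds,\mathrm dy)=0 .
\]
Thus $p$ is the control of a solution of \eqref{P} on $[0,T]$, with datum $u_\Gamma$. Moreover, for each $t$ and each \textit{open} set $\mathcal B$, the bound \eqref{eq:noconc} passes to the limit and holds for $\mathbb P(\Gamma(t)\in\mathcal B)$.

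\textbf{Step 3. The bad sets are small.} Fix $r>0$. For $\delta>0$ and points of $J$, we define three open sets of curves, writing $U$ for the height of the curve and $Z_i$, $\Xi_i$, $U_i$ for the values at $s_i$:
\begin{align*}
\mathcal B_1(s_1)&:\ |Z'(s_1)|>r,&&|\Xi(s_1)|,\ |\Xi'(s_1)|,\ |\Xi''(s_1)|<\delta;\\
\mathcal B_2(s_1,s_2)&:\ |Z_1-Z_2|>r,&&|\Xi_1|,\ |\Xi_2|,\ |U_1-U_2|,\ |G(Z_1,Z_2)|<\delta;\\
\mathcal B_3(s_1,s_2,s_3)&:\ |Z_i-Z_j|>r\ (i\ne j),&&|\Xi_1|,\ |\Xi_2|,\ |\Xi_3|,\ |U_1-U_2|,\ |U_1-U_3|<\delta .
\end{align*}
We estimate the right-hand side of \eqref{eq:noconc} for these sets. Let $(Z,\Xi)\in\mathcal K$. We may assume that it satisfies the separation condition with $r/e$ in place of $r$, since otherwise no $a$ is admissible.

Fix $(a_6,a_7)$. The conditions on $\Xi$ and $U$ for the deformed curve confine an affine function of $(a_1,\dots,a_5)$ to a cube of side $O(\delta)$. In the three cases, its linear part is
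\begin{gather*}
\big(\psi_a'(Z),\ \psi_a''(Z)Z',\ \psi_a'''(Z)Z'^2+\psi_a''(Z)Z''\big)(s_1),\\
\big(\psi_a'(Z_1),\ \psi_a'(Z_2),\ \psi_a(Z_1)-\psi_a(Z_2)\big),\\
\big(\psi_a'(Z_1),\ \psi_a'(Z_2),\ \psi_a'(Z_3),\ \psi_a(Z_1)-\psi_a(Z_2),\ \psi_a(Z_1)-\psi_a(Z_3)\big).
\end{gather*}
By Hermite interpolation these maps are onto, with right inverses bounded in terms of $r$ and $\mathcal K$. The admissible values of $(a_1,\dots,a_5)$ thus have measure $O(\delta^3)$, $O(\delta^3)$ and $O(\delta^5)$.

For $\mathcal B_2$ there is one more condition. The map $(a_6,a_7)\mapsto(e^{a_6}Z_1+a_7,\,e^{a_6}Z_2+a_7)$ is injective, its Jacobian is bounded away from zero, and its image lies in a fixed square. By \eqref{HG}, the part of this square where $|G|<\delta$ has measure $o(1)$ as $\delta\to0$. Altogether, uniformly in $t$ and in the points $s_i$,
\begin{equation}\label{eq:small}
\mathbb P(\Gamma(t)\in\mathcal B_1)=O(\delta^3),\qquad \mathbb P(\Gamma(t)\in\mathcal B_2)=o(\delta^3),\qquad \mathbb P(\Gamma(t)\in\mathcal B_3)=O(\delta^5).
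\end{equation}

\textbf{Step 4. The bad sets are avoided.} Suppose that the random solution is not regular at some $t\in[0,T]$. We apply Lemma \ref{lem:char}(ii). If (R1) fails, there is a maximum point of the height at which $Z_t'\ne0$ and $\Xi_t=\Xi_t'=0$. The second derivative of the height vanishes there. So its third derivative $\Xi_t''Z_t'$ must vanish too. If (R3) or (R2) fails, there are two or three maximum points with distinct positions, at which $\Xi_t=0$; in the first case $G$ vanishes at these positions.

In each case, for some $i\in\{1,2,3\}$ and some rational $r>0$, there are points $s_1,\dots,s_i$ at which the separation condition of $\mathcal B_i$ holds with $2r$, and all the other quantities vanish. These quantities are Lipschitz in $(t,s_1,\dots,s_i)$ with a deterministic constant, because $m\ge3$ and $\mathcal O$ is bounded. Take a grid of $[0,T]\times J^i$ of mesh $c\delta$, with $c$ a small constant. For small $\delta$, there is a grid point $(t',s_1',\dots,s_i')$ such that $\Gamma(t')\in\mathcal B_i(s_1',\dots,s_i')$. The grid has $O(\delta^{-i-1})$ points. By \eqref{eq:small}, for fixed $r$ the probability of the three events is
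\[
O(\delta^{-2})\,O(\delta^3)+O(\delta^{-3})\,o(\delta^3)+O(\delta^{-4})\,O(\delta^5)=o(1).
\]
We let $\delta\to0$, and then take the union over $r$. The random solution is almost surely regular on $[0,T]$. In particular $u_\Gamma$ is $T$-regular for some $\Gamma\in\mathcal O$.

This proves density for finite $k$. If $\bar u\in\X_\infty$, we apply the result with a large finite $k$ and mollify the compactly supported function $u_\Gamma-\bar u$. By Proposition \ref{prp:regular}, the datum remains $T$-regular.

\subsection{End of the proof}

{\bf The proof of Theorem \ref{thm:main}-(i) and (ii).} Density has just been proved, and openness is part of Proposition \ref{prp:regular}. Baire's theorem, applied with $T=1,2,\dots$, completes the proof of (i). Statement (ii) follows from Proposition \ref{prp:regular}.

\medskip
\noindent{\bf The proof of Theorem \ref{thm:main}-(iii).} By uniqueness, the whole family converges in Proposition \ref{prp:limit}. By \eqref{eq:tail} and \eqref{eq:Gibbs}, $p_\e(t,\cdot)\rightharpoonup\delta_{\z(t)}$, and $R_\e(t):=\int Rp_\e$ converges to $R(\z(t))$ locally uniformly outside $\mathcal T$. It remains to find the limit of $\rho_\e$. Since $H$ is odd, integration in $z$ gives $\e\mathcal M_\e'=R_\e\mathcal M_\e$. From \eqref{eq:I} we obtain
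\[
\frac1{\rho_\e(t)}=\frac1{\mathcal M_\e(t)}+\frac1\e\int_0^t\exp\Big(-\frac1\e\int_{t'}^tR_\e\Big)\dd t'.
\]
Let $t>0$, $t\notin\mathcal T$. If $M(t)<I(t)$, then $\e\ln\rho_\e(t)\to M(t)-I(t)<0$, and $\rho_\e(t)\to0$. If $M(t)=I(t)$, then $R(\z(t))=M'(t)\ge0$. When this number is zero, the change of variable $t'=t-\e s$ and Fatou's lemma give $1/\rho_\e(t)\to\infty$. When it is positive and $M<M(t)$ on $[0,t)$, the first term tends to zero, and Laplace's method shows that the second tends to $1/R(\z(t))$. Each remaining time is the right end of a maximal interval on which $I$ is constant. There are only countably many such times. \qed

\section{The quadratic growth rate: jumps and non-uniqueness}\label{sec:quadratic}

We now assume \eqref{HQ}. A direct computation gives
\begin{equation}\label{eq:f}
G(y-d,y)=2g\big((y-\mu)d+f(d)\big),\qquad f(d)=\mu(d-H(d))-\frac{d^2}{2}.
\end{equation}
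We have $f(0)=f'(0)=0$ and $f''(0)=-1$. Moreover, $f\le0$ on $\R$ if and only if $\mu\le\mu_1$. When $\mu=\mu_1$, the function $f$ vanishes at some $d_1>0$.

\subsection{Proof of Corollary \ref{cor:jumps}}

Suppose that $\mathcal T\subset[0,t_0)$. By \eqref{eq:canonical}, $\z'$ is a positive continuous multiple of $\mu-\z$ after $t_0$. So $\z$ converges to some $z_\infty$. Using in \eqref{eq:DPP} trajectories that are constant after $t_0$, we get
\[
0\ge v(t,z)-M(t)\ge v(t_0,z)-M(t_0)+\int_{t_0}^tG(z,\z(t'))\dd t'.
\]
Hence $G(\cdot,z_\infty)\le0$. By \eqref{eq:f}, this forces $z_\infty=\mu$ and $f\le0$, which contradicts $\mu>\mu_1$. \qed

\subsection{Flat initial data}

Let $0<\eta\le1$, and consider a solution of \eqref{P} with datum $\eta\phi$. The function $w(t,z)=v(\eta t,z)/\eta$, with the rescaled control, solves
\begin{equation}\label{Peta}\tag{P$_\eta$}
\p_tw=\eta^2|\p_zw|^2+F^p,\qquad w(0,\cdot)=\phi,\qquad \supp p_t\subset\argmax w(t,\cdot).
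\end{equation}
Section \ref{sec:HJ} applies, with $\dot z=-2\eta^2\xi$ in \eqref{eq:char} and $\eta^2\Xi^2$ in the definition of $U$. Formulas \eqref{eq:peak} and \eqref{eq:height} are unchanged. We also allow $\eta=0$. In that case $Z(t,x)=x$ and $U=w=\phi+\int_0^tF^p$.

Let $\phi$ be concave and Lipschitz, tend to $-\infty$ at infinity, and have its maximum at $z_0$. We denote by $\phi_\eta$ its convolution with an even mollifier of width $\eta$, minus $\eta(z-z_0)^2$. Then $\eta\phi_\eta\in\X_\infty$ satisfies \eqref{HC}.

\begin{lem}\label{lem:flat}
Let $\eta_n\to0$ and $\tau_n\to\tau$. Let $\phi^n\in\X_2$ be concave and converge locally uniformly to a function $\phi$ as above. Any corresponding solutions of {\rm(P$_{\eta_n}$)} have a subsequence converging to a solution of {\rm(P$_0$)}, with $(Z^n,U^n)\to(x,w)$ locally uniformly. On any compact interval where $\phi^n\to\phi$ in $C^2$, we also have $(Z^n,\Xi^n)\to(x,\p_zw)$ in $C^1$ with respect to $x$, locally uniformly in time.
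\end{lem}

\begin{proof}
By concavity, the $\phi^n$ tend uniformly to $-\infty$ at infinity, and their derivatives are locally uniformly bounded. On a bounded time interval, the maximizing labels therefore stay in a fixed interval $(-L,L)$. The flow depends continuously on $(\eta,\tau,p)$, up to $\eta=0$. We conclude as in Lemma \ref{lem:compact}.
\end{proof}

We say that $\phi$ has a \textit{corner maximum} at $z_0$ if $\phi(z)\le\phi(z_0)-c|z-z_0|$ on $[-L,L]$, for some $c>0$. This property is stable under perturbations with a small Lipschitz constant. Hence, for any solution of (P$_0$),
\begin{equation}\label{eq:corner}
p_t=\delta_{z_0}\quad\text{as long as }\phi+tG(\cdot,z_0)\text{ keeps a corner maximum at }z_0 .
\end{equation}

\begin{proof}[Proof of Proposition \ref{prp:typetwo}]
Put $\beta=2g(z_0-\mu_1)$ and $\phi(z)=-\beta|z-z_0|$. We take the datum $\eta\phi_\eta$ with $\eta=\mu_1-\mu$. Suppose that, along a sequence $\mu\uparrow\mu_1$, some solution has a single maximum point at all times. Its maximizing label is then continuous in time. By Lemma \ref{lem:flat}, we pass to the limit and obtain a solution of (P$_0$) with $\mu=\mu_1$. By \eqref{eq:f},
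\[
\big(\phi+G(\cdot,z_0)\big)(z_0-d)=\beta(d-|d|)+2gf(d)\le0,
\]
with equality at $d=0$ and at $d=d_1$. Thus \eqref{eq:corner} gives $p_t=\delta_{z_0}$ for $t<1$, and $z_0-d_1$ is a maximum point of $w(1,\cdot)$.

Since $G(z_0-d_1,z_0)=\beta d_1>0$, we can fix $r>0$ so small that $f(r)<0$ and
\begin{equation}\label{eq:gain}
G(z_0-d_1,y)>G(z,y)\qquad\text{for all }y,z\in[z_0-r,z_0+r].
\end{equation}
For some $\ell>0$ we have $w(t,z_0\pm r)<w(t,z_0)$ on $[0,1+\ell]$. For small $\eta$, the continuous maximizing label therefore stays in $[z_0-r,z_0+r]$ on this time interval. In the limit, $p_t$ is carried by this interval, and $w(1+\ell,\cdot)$ attains its maximum there. But \eqref{eq:gain} shows that $w(1+\ell,z_0-d_1)$ is strictly larger, a contradiction.

For the last statement, fix a small $r\in(0,d_1)$ and take $z_0$ close to $\mu_1$. For $\mu$ close to $\mu_1$, the function in \eqref{eq:f} with $y=z_0$ is positive for small $d>0$, negative at $r$ and positive at $d_1$.
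\end{proof}

\subsection{Proof of Theorem \ref{thm:nonunique}}

We construct two traits with the same fitness, such that whichever one is resident gains the advantage.

\textbf{Step 1. A bistable pair.} For small $d>0$, let
\[
z_1^*=\mu\frac{H(d)}d+\frac d2,\qquad z_2^*=\mu\frac{H(d)}d-\frac d2,\qquad\text{so that}\quad G(z_1^*,z_2^*)=0 .
\]
Consider two peaks that contain all the maximum points, and put
\[
a=R'(z_1)+\tau H'(z_1-z_2),\quad b=R'(z_2)+\tau H'(z_1-z_2),\quad \kappa=\tau\big(1-H'(z_1-z_2)\big).
\]
By \eqref{eq:height}, $\dot h$ is Lipschitz and $\ddot h=a\dot z_1-b\dot z_2$. The resident is $z_1$ where $h>0$, and $z_2$ where $h<0$. From \eqref{eq:peak} we obtain
\begin{equation}\label{eq:hdd}
\ddot h=\sigma_1a(a+\kappa)-\sigma_2b^2\ \text{ where }h>0,\qquad \ddot h=\sigma_1a^2-\sigma_2b(b+\kappa)\ \text{ where }h<0 .
\end{equation}
At $(z_1^*,z_2^*)$ we have $a=-gd+O(d^2)$, $b=gd+O(d^2)$ and $0<\kappa=O(d^2)$. The first expression in \eqref{eq:hdd} is positive and the second is negative when
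\begin{equation}\label{eq:window}
\frac{b^2}{a(a+\kappa)}<\frac{\sigma_1}{\sigma_2}<\frac{b(b+\kappa)}{a^2}.
\end{equation}
Since $ab<0$, this range is non-empty exactly when $a+b+\kappa<0$. Now
\[
a+b+\kappa=\frac\tau d\,\big(d(1+H'(d))-2H(d)\big).
\]
The bracket and its derivative vanish at $0$. Its second derivative is $dH'''(d)$, which is non-positive and not identically zero in any right neighbourhood of $0$. So the bracket is negative for small $d$.

We fix such a $d$. We choose a smooth function $q\ge0$, vanishing only at $z_1^*$ and $z_2^*$ and quadratic at infinity, such that the numbers $\sigma_i^*=1/q''(z_i^*)$ are finite and satisfy \eqref{eq:window}. Any positive multiple of $q$ has the same properties. There are $c>0$ and a small open neighbourhood $\mathcal N$ of $(z_1^*,z_2^*,\sigma_1^*,\sigma_2^*)$ in which
\begin{equation}\label{eq:bistable}
\ddot h\ge c\ \text{ where }h>0,\qquad \ddot h\le-c\ \text{ where }h<0 .
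\end{equation}

\textbf{Step 2. A gap for regular solutions.} We call a solution of \eqref{Peta} \textit{trapped} on $[t_1,t_1+\ell]$ if, on this interval, two peaks with $(z_1,z_2,\sigma_1,\sigma_2)\in\mathcal N$ contain all the maximum points, and $|\dot h(t_1)|<c\ell/2$. This is an open condition for the convergence in Lemma \ref{lem:compact}. It is also open for the convergence in Lemma \ref{lem:flat}, if the data converge in $C^2$ near the peaks.

For a regular trapped solution, $h$ and $\dot h$ do not vanish simultaneously, by (R3). If $h$ has a zero, \eqref{eq:bistable} shows that $h\dot h>0$ afterwards. If $h$ has no zero in $[t_1,t_1+\ell/2]$, then $h\dot h>0$ at $t_1+\ell/2$. In both cases
\begin{equation}\label{eq:gap}
|h(t_1+\ell)|\ge c\ell^2/8 .
\end{equation}

\textbf{Step 3. A connectedness argument.} Fix $\eta>0$. Suppose that we have a continuous path of data in $\X_\infty$, indexed by $\delta\in[-\delta_0,\delta_0]$, with the following property:
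\begin{itemize}
\item[($*$)] all the solutions are trapped on $[t_1,t_1+\ell]$, and all those with $\delta=\pm\delta_0$ satisfy $\pm h(t_1+\ell)>0$.
\end{itemize}
Let $\Delta_\pm$ be the set of $\delta$ for which some solution satisfies $\pm h(t_1+\ell)\ge c\ell^2/8$ and is a limit of regular solutions whose data converge in $\X_\infty$. These sets are closed, by Lemma \ref{lem:compact} and a diagonal argument. They cover $[-\delta_0,\delta_0]$, by Theorem \ref{thm:main}(i) and \eqref{eq:gap}. They are non-empty by ($*$). Hence they have a common point.

Go back to the original variables. The corresponding datum $u_0$, normalized by $\max u_0=0$, has two solutions. At a certain time, the maximum point of one is near $z_1^*$ and that of the other is near $z_2^*$. Take regular data $u_0^j\to u_0$, with $\max u_0^j=0$, whose solutions approach the first one for even $j$ and the second one for odd $j$. Put $u_{\e,0}=u_0^j$ for $\e_{j+1}<\e\le\e_j$. If $\e_j\to0$ fast enough, Theorem \ref{thm:main}(iii) shows that both solutions are limit points of $(v_\e,p_\e)$. Since \eqref{HC} is an open condition, it holds for $u_{\e,0}$ with small $\e$ if it holds for $u_0$. It remains to construct paths satisfying ($*$).

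\textbf{Step 4. Proof of (i).} Let $\chi$ be smooth and compactly supported, equal to $1$ near $z_1^*$ and to $-1$ near $z_2^*$. We take $\eta=1$, $t_1=0$ and the data $-q+\delta\chi$. If $\ell$ and $\delta_0$ are small, all the solutions are trapped on $[0,\ell]$, with $h(0)=2\delta$ and $\dot h(0)=0$. Then \eqref{eq:bistable} gives ($*$).

\textbf{Step 5. Concave data.} For (ii), we let a previous resident $z_3$ create the two peaks. For large $\mu$ we have $f(z_H)>0$ and $f''(z_H)>0$. Choose $D$ and $r$ such that $f$ and $f''$ are positive on $[D-r,D+r]\subset(0,z_H]$. Since $f''$ is non-decreasing on $[0,z_H]$, the function $f$ is first concave and negative there, and then convex. With $D'=D-r$, it follows that
\begin{equation}\label{eq:chord}
\frac{f(s)}s<\frac{f(D')}{D'}<f'(D')\qquad\text{for }0<s<D'.
\end{equation}
Put $z_3=\mu+D$ and $G_3=G(\cdot,z_3)$. By \eqref{eq:f}, $G_3>0$ and $G_3''>0$ on $J_\mu=[\mu-r,\mu+r]$. We take $d$ so small that $z_1^*$ and $z_2^*$ are interior to $J_\mu$, and we take $\chi$ supported in the interior of $J_\mu$.

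We define a continuous function $\phi$ as follows. On $J_\mu$ it equals $-G_3-q$. On $[\mu+r,z_3]$ it is affine, with $\phi(z_3)=0$. On the two remaining half-lines it is affine, and decreases steeply towards $\pm\infty$. If $q$ is multiplied by a small constant, \eqref{eq:chord} shows that $\phi$ is concave, with a corner maximum at $z_3$. It also shows that
\[
w^*:=\phi+G_3\le0,\qquad\text{with equality only at }z_1^*,\ z_2^*,\ z_3,
\]
and that $w^*(z)\le-c'|z-z_3|$ near $z_3$, for some $c'>0$. We fix this $q$, together with the corresponding $\mathcal N$ and $c$. For small $|\delta|$, the function $\phi^\delta=\phi+\delta\chi$ is still concave.

\textbf{Step 6. Proof of (ii).} We first check ($*$) for the problem (P$_0$) with data $\phi^\delta$. We choose $\ell$ small, and then $\delta_0$ much smaller than $\ell$. Below, $C$ is independent of $\ell$ and $\delta_0$.

We have $\phi^\delta+tG_3=(1-t)\phi+tw^*+\delta\chi$. By \eqref{eq:corner}, $p_t=\delta_{z_3}$ for $t\le1-C|\delta|$. For $|t-1|\le2\ell$, the difference $w(t,\cdot)-w^*$ is therefore $O(|t-1|+|\delta|)$ in $C^2([-L,L])$, up to a constant. The only possible maximum points are then $z_3$ and two peaks with values in $\mathcal N$, and
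\begin{equation}\label{eq:slope}
|G(z_1(t),z_2(t))|\le C(|t-1|+|\delta|).
\end{equation}
Let $h_i(t)=w(t,z_i(t))-w(t,z_3)$ for $i=1,2$. Then
\[
\dot h_i=\int\big(G(z_i,y)-G(z_3,y)\big)\,p_t(\mathrm dy).
\]
The integrand equals $G_3(z_i)$ for $y=z_i$ or $y=z_3$. It equals $G_3(z_j)+G(z_i,z_j)$ for the other peak $y=z_j$. Thus $\dot h_i$ is bounded below by a positive constant. Consequently there is $t^*=1+O(|\delta|)$ such that $z_3$ is the only maximum point before $t^*$, and is not a maximum point on $(t^*,1+2\ell]$. We take $t_1=1+C\delta_0$, with $C$ so large that $t_1>t^*$. By \eqref{eq:slope}, every solution is trapped on $[t_1,t_1+\ell]$.

Now let $\delta=\delta_0$. For $t\le t^*$ with $t-1=O(\delta_0)$, we have
\[
h_1(t)=\delta_0+(t-1)G_3(z_1^*)+O(\delta_0^2),\qquad h_2(t)=-\delta_0+(t-1)G_3(z_2^*)+O(\delta_0^2).
\]
Since $\max(h_1,h_2)=0$ at $t^*$, we find $t^*<1$, then $h_2(t^*)\le-\delta_0/2$ and $h_1(t^*)=0$. So $h(t^*)\ge\delta_0/2$, while the right derivative of $h$ at $t^*$ is $O(\delta_0)$. By \eqref{eq:bistable}, $h\ge\delta_0/2-O(\delta_0^2)>0$ up to the time $t_1+\ell$. The case $\delta=-\delta_0$ is symmetric. This proves ($*$) for (P$_0$).

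Finally, $(\phi^\delta)_\eta\to\phi^\delta$ in $C^2$ near $z_1^*$ and $z_2^*$, uniformly in $\delta$. By Lemma \ref{lem:flat} and an argument by contradiction, ($*$) holds for \eqref{Peta} with the data $(\phi^\delta)_\eta$, if $\eta>0$ is small. The data $\eta(\phi^\delta)_\eta$ satisfy \eqref{HC}, and Step 3 concludes the proof. \qed

\begin{rem}
In (ii) the maximum point of $u_0$ lies in $(\mu,\mu+z_H)$. The initial trait is thus viable when $g(\mu+z_H)^2<1$, so that the loss of uniqueness is not due to a maladapted initial population.
\end{rem}

\section{Beyond generic data. Open questions}\label{sec:open}

Theorem \ref{thm:main} does not decide whether a given datum is regular. It would be interesting to know whether $u_0(z)=-c(z-z_0)^2$ is regular for almost every $(c,z_0,\tau)$. Our argument needs infinitely many random parameters, and does not apply to this family.

For exceptional data, Theorem \ref{thm:nonunique} shows that $u_0$ does not determine the limit. We do not know whether $u_\e$ always converges when $u_{\e,0}=u_0$ is independent of $\e$.

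We have not studied the behaviour of $\z(t)$ as $t\to\infty$, apart from Corollary \ref{cor:jumps}, nor the long time behaviour of \eqref{eq:main} for fixed $\e$.

Finally, Lemma \ref{lem:Liouville} has an obvious analogue in any dimension. To extend Theorem \ref{thm:main} to several traits, the main missing ingredient is a version of Lemma \ref{lem:measure} for Lagrangian submanifolds.

\end{document}
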